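# Sharp geometric estimates for the Stokes system of fluid vesicles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lengeler proved $L^2$ estimates for the bulk–surface Stokes system of an inextensible fluid membrane, with constants that depend polynomially on the membrane. We sharpen both of his main estimates. First, we determine the norm of the pressure operator, up to constants, on membranes with an arbitrary fixed Lipschitz bound. Curvature does not enter, and the only degeneration is by the square root of the isoperimetric deficit. Second, in the estimate of order $s>1$ we lower the exponent $2+\frac{3}{2s}$ of the $H^{s+2}$ norm of the membrane to $2$, and show that $2$ is optimal. We also reduce the regularity required of the membrane from $H^{s+2}$ to $H^{s+3/2}$.

## 1. Introduction

### 1.1. The system

Let $\Omega\subset\mathbb R^3$ be a smooth bounded domain. Let $\Sigma\subset\Omega$ be a smooth closed surface whose components bound disjoint subdomains of $\Omega$. Let $n$ be its outer normal and $\kappa$ the radius of a tubular neighbourhood of $\Sigma$ in $\Omega$. Fix $\kappa_0<\kappa$ and any $L<\infty$, and put
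$$\mathcal L=\{h:\Sigma\to\mathbb R:\ \|h\|_\infty\le\kappa_0,\ \|\nabla h\|_\infty\le L\}.$$
For $h\in\mathcal L$ the membrane $\Gamma$ is the image of $X_h(x)=x+h(x)n(x)$. We identify functions on $\Gamma$ and $\Sigma$ through $X=X_h$. Each component $\Gamma^i$ has area $A_i$ and encloses a domain $\Omega^i$ of volume $V_i$. Its *isoperimetric deficit*
$$\delta_i=A_i-(36\pi V_i^2)^{1/3}$$
is nonnegative and vanishes exactly for round spheres. Put $\delta=\min(\{1\}\cup\{\delta_i:\delta_i>0\})$.

Let $\nu$ be the outer normal of $\Gamma$, $P$ the tangential projection and $g$ the metric. When they exist, $k$ is the second fundamental form and $H=\operatorname{tr}k$. For a velocity $u$, write $u=v+w\nu$ on $\Gamma$ with $v=Pu$, and set
$$G_{\alpha\beta}=\partial_\alpha X\cdot\partial_\beta u,\qquad \mathcal Du=\operatorname{sym}G,\qquad \operatorname{Div}u=\operatorname{tr}_gG.$$
Thus $G=\nabla^gv-wk$. Choose units in which both viscosities equal $1$. With $Du=\operatorname{sym}\nabla u$, $S=2Du-\pi I$ and $T=2\mathcal Du-qg$, the system is
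$$
\begin{aligned}
\operatorname{div}S&=f_1,&\operatorname{div}u&=f_2&&\text{in }\Omega\setminus\Gamma,\\
\operatorname{Div}T+[\![S]\!]\nu&=f_3,&\operatorname{Div}u&=f_4&&\text{on }\Gamma,
\end{aligned}\qquad u\in H^1_0(\Omega).\tag{1}
$$
Here $\operatorname{Div}T=\operatorname{div}_gT+\langle T,k\rangle\nu$, and the jump is the outer minus the inner value.

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for $L^2$ norms and inner products. The Sobolev–Slobodeckij seminorm of order $t$ is $|\cdot|_t$, with $|\cdot|_0=\|\cdot\|$, and $\|\cdot\|_t=\|\cdot\|+|\cdot|_t$. Seminorms are taken on each connected component. On $\Gamma$ we use covariant derivatives, and compare tensors at different points through their Cartesian components.

Constants $C,c>0$ depend only on $\Omega,\Sigma,\kappa_0,L$ and the exponents involved. The Hanzawa map $x+dn\mapsto x+(d+\zeta(d)h(x))n$, with a fixed cutoff satisfying $\zeta(0)=1$ and $\|\zeta'\|_\infty<1/\kappa_0$, extends $X_h$ to a uniformly bi-Lipschitz map of $\Omega$. Hence Poincaré and trace inequalities hold uniformly on $\mathcal L$, and $c\le A_i,V_i\le C$. Also $\nu\cdot n\ge c$.

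### 1.2. Previous results

Lengeler [1, §3] proved the estimates
$$\|\nabla u\|+\|\nabla^gv\|+\|\pi\|+\|q\|\le c_0\big(\|f_1\|_{-1}+\|f_2\|+\|f_3\|_{-1/2}+\|f_4\|\big),\tag{2}$$
$$|u|_{s+1}+|v|_{s+1}+|\pi|_s+|q|_s\le c_1\mathcal F_s+c_2\big(\|\nabla u\|+\|\nabla^gv\|+\|\pi\|+\|q\|\big).\tag{3}$$
In (2) the pressures are normalized, and both negative norms are norms in $H^1_0(\Omega)'$. In (3), $s\ge1$ is real and
$$\mathcal F_s=|f_1|_{s-1}+|f_2|_s+|Pf_3|_{s-1}+|f_3\cdot\nu|_{s-1/2}+|f_4|_s.$$
His main results [1, §3.2] bound the constants. For $h\in W^{2,\infty}\cap H^3$,
$$c_0\le r_h\big(1+\|\nabla^2h\|_\infty^{15}+|h|_3^{15}\big)\Big(1+\sum_{\delta_i>0}\mathrm{var}_i^{-2}\Big),\qquad \mathrm{var}_i=A_i\int_{\Gamma^i}H^2-\Big(\int_{\Gamma^i}H\Big)^2.\tag{4}$$
For $h\in W^{2,\infty}\cap H^{s+2}$,
$$c_1\le r_h,\qquad c_2\le r_h\Big(1+\|\nabla^2h\|_\infty^s|h|_{s+2}^{1/(2s)}+|h|_{s+2}^{2+3/(2s)}\Big).\tag{5}$$
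The factor $r_h$ is an unspecified function of the Lipschitz norm of $h$ and, in (5), also of $|h|_2$. He also treats a *second system*, in which $w$ is prescribed instead of $f_3\cdot\nu$. There $|w|_{s+1/2}$ replaces $|f_3\cdot\nu|_{s-1/2}$ in $\mathcal F_s$, and the last exponent in (5) is $2+\frac1{2s}$. He notes that (4) is not optimal, and that analysis near spheres may need a version resolving its singularity more precisely.

I know of no later improvement of (4) or (5). The sequels [2, 3] prove local well-posedness and stability for the evolution, and [4] treats the inertial membrane equations in high-order Sobolev spaces. The purely tangential Stokes system is solved on $C^2$ surfaces in [5]. The degeneration of the planar tension problem near a circle is studied in [6].

### 1.3. New results

Let $W=\{u\in H^1_0(\Omega;\mathbb R^3):u|_\Gamma\in H^1(\Gamma;\mathbb R^3)\}$, with its natural norm. For $z=(\pi,q)\in\mathcal Z=L^2(\Omega)\times L^2(\Gamma)$ put
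$$b(u,z)=\int_\Omega\pi\operatorname{div}u+\int_\Gamma q\operatorname{Div}u.$$
Let $\gamma_i=2A_i/(3V_i)$, $z_0=(1,0)$ and $z_i=(-\gamma_i1_{\Omega^i},1_{\Gamma^i})$. With $\bar q_i$ the mean of $q$ on $\Gamma^i$, define
$$\|z\|_*=\inf_{t\in\mathbb R}\Big\|z-tz_0-\sum_i\bar q_iz_i\Big\|+\sum_i\delta_i^{1/2}|\bar q_i|.$$
The null space $\mathcal Z_0$ of this seminorm is spanned by $z_0$ and those $z_i$ with $\delta_i=0$. The compatibility conditions of [1] say that $(f_2,f_4)\perp\mathcal Z_0$. The normalization in (2) is $z\perp\mathcal Z_0$.

**Theorem 1.** For all $h\in\mathcal L$ and $z\in\mathcal Z$,
$$c\|z\|_*\le\sup_{0\ne u\in W}\frac{b(u,z)}{\|u\|_W}\le C\|z\|_*.$$

Thus only one scalar per component degenerates near a sphere. The degeneration is governed by $\delta_i$, which the vesicle flow conserves.

Let $Y$ be the completion of $W$ for the dissipation inner product
$$a(u,\phi)=2\int_\Omega Du:D\phi+2\int_\Gamma\mathcal Du:\mathcal D\phi.$$
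Its elements are pairs $(u,\mathcal Du)\in H^1_0(\Omega)\times L^2(\Gamma)$. For $h\in W^{2,4}$ it is the space $\{u\in H^1_0:v\in H^1(\Gamma)\}$ used in [1], as shown in §4. For general $h\in\mathcal L$ we do not claim that the first entry determines the second. With $f=(f_2,f_4)$ and $F(\phi)=-\int_\Omega f_1\cdot\phi-\int_\Gamma f_3\cdot\phi$, the weak form of (1) is
$$a(u,\cdot)-b(\cdot,z)=F\ \text{ on }Y,\qquad b(u,\cdot)=(f,\cdot)\ \text{ on }\mathcal Z.\tag{6}$$

**Theorem 2.** Let $h\in\mathcal L$.

(a) For $F\in Y'$ and $f\perp\mathcal Z_0$, problem (6) has a unique solution with $z\perp\mathcal Z_0$, and
$$\|u\|_Y+\|z\|_*+\delta^{1/2}\|z\|\le C\Big(\|F\|_{Y'}+\|f\|+\sum_{\delta_i>0}\delta_i^{-1/2}|(f,z_i)|\Big).$$

(b) If $h\in W^{2,4}$, then (2) holds with $c_0\le C(\delta^{-1}+\delta^{-1/2}\|k\|_{L^4})$. For $h\in H^3$ this is at most
$$C(1+\|h\|_{H^3})^2\Big(1+\sum_{\delta_i>0}\mathrm{var}_i^{-2}\Big).$$

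(c) The resulting orders, $\delta^{-1/2}$ for the velocity and $\delta^{-1}$ for the pressures, are optimal.

For $s\ge1$ let $\mathbb E^s$ consist of the triples $(u,\pi,q)$ with
$$u\in H^1_0(\Omega)\cap H^{s+1}(\Omega\setminus\Gamma),\qquad\pi\in H^s(\Omega\setminus\Gamma),\qquad G,q\in H^s(\Gamma).$$
For $h\in H^{s+2}$ we have $wk\in H^s$, so this is the regularity class of [1]. Let $\mathbb F^s$ consist of the compatible data lying in the Sobolev spaces indicated by $\mathcal F_s$.

**Theorem 3.** Let $s\ge1$, $\sigma\ge s+\frac32$ and $\sigma>\frac52$. Let $h\in\mathcal L\cap H^\sigma(\Sigma)$ and $M=1+\|h\|_{H^\sigma}$.

(a) Fix $\omega\in[0,\frac12)$ with $\omega>3-\sigma$, and put $\varrho=\frac{s}{\sigma-2}\cdot\frac{2-2\omega}{1-2\omega}$. For data in $\mathbb F^s$, system (1) has a solution in $\mathbb E^s$, unique modulo $\mathcal Z_0$, and
$$|\nabla u|_s+|G|_s+|\pi|_s+|q|_s\le C\mathcal F_s+CM^\varrho\big(\|\nabla u\|+\|G\|+\|\pi\|+\|q\|\big).\tag{7}$$

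(b) Let $\sigma=s+2$. For both systems, (3) holds with $c_1\le C$ and
$$c_2\le C'M^2\quad(s>1),\qquad\quad c_2\le C'_\varepsilon M^{2+\varepsilon}\quad(s=1,\ \varepsilon>0).$$
The primed constants may also depend on a bound for $\|h\|_{H^2}$, as $r_h$ does.

(c) The exponent $2$ cannot be lowered, for either system or any $s\ge1$. There are smooth $h_\ell$, $\ell\to0$, bounded in $W^{1,\infty}\cap H^2$, with $\|h_\ell\|_{H^{s+2}}\le C\ell^{-s}$, for which (3) with bounded $c_1$ forces $\liminf\ell^{2s}c_2>0$.

The condition $\sigma\ge s+\frac32$ is the natural limit. The triple $(0,0,1)$ has $f_3\cdot\nu=-H$, so the operator maps $\mathbb E^s$ into $\mathbb F^s$ only if $H\in H^{s-1/2}$.

## 2. A Dirac operator on Lipschitz surfaces

The proof of the inf-sup condition in [1] uses tangential $H^1$ fields and the field $H\nu$. Neither is available on a general Lipschitz surface. We use instead the quaternionic Dirac operator of Kamberov, Pedit and Pinkall [7]. Its ellipticity on Lipschitz surfaces follows from the taming argument familiar from Gromov's theory of pseudoholomorphic curves.

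Until the end of Proposition 5, $\Sigma$ is connected and $\delta,\gamma,A,V$ denote the quantities of its single component. In particular $\delta=0$ is allowed there.

Identify $\mathbb R^3$ with the imaginary quaternions, and let $\langle\cdot,\cdot\rangle$ be the Euclidean product on $\mathbb H$. Choose a measurable orthonormal tangent frame with $\tau_1\tau_2=\nu$, and write $\psi_j=\partial_{\tau_j}\psi$. For $\psi\in H^1(\Gamma;\mathbb H)$ define
$$\mathsf D\psi\,dA=dX\wedge d\psi,\qquad\text{that is,}\qquad \mathsf D\psi=\tau_1\psi_2-\tau_2\psi_1=\tau_1(\psi_2+\nu\psi_1).$$
Integrating $d(\bar\phi\,dX\,\psi)$ over $\Sigma$ gives $(\mathsf D\phi,\psi)=(\phi,\mathsf D\psi)$, first for smooth functions on $\Sigma$ and then by density. Direct calculation gives $\mathsf DX=2\nu$ and $\langle\nu,\mathsf D\phi\rangle=\operatorname{Div}\operatorname{Im}\phi$. Therefore, for $q\in L^2(\Gamma)$ and $p\in\mathbb R$,
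$$\int_\Gamma\big(q\operatorname{Div}\operatorname{Im}\phi+p\,\nu\cdot\operatorname{Im}\phi\big)=\big(q\nu+\tfrac p2X,\ \mathsf D\phi\big).\tag{8}$$

**Lemma 4.** Let $h\in\mathcal L$.

(i) $\|\psi\|_{H^1}\le C(\|\mathsf D\psi\|+\|\psi\|)$, and $\mathsf D:H^1\to L^2$ is Fredholm of index zero.

(ii) Suppose $N\in L^2$ and $|(N,\mathsf D\phi)|\le\eta\|\phi\|_{H^1}$ for all $\phi$. Then some $\psi\in H^1$ satisfies $\|N-\psi\|\le C\eta$ and $\|\psi\|_{H^1}\le C\|N\|$.

(iii) On a round sphere, $\ker\mathsf D$ consists of the constants.

*Proof.* For a smooth $\mathbb R^3$-valued function $e$, integration of $d\langle e\psi,d\psi\rangle$ gives
$$2\int_\Gamma\langle e\psi_1,\psi_2\rangle=\int_\Gamma\big(\langle(\partial_{\tau_2}e)\psi,\psi_1\rangle-\langle(\partial_{\tau_1}e)\psi,\psi_2\rangle\big).\tag{9}$$
Take $e=n$. The right side is then bounded by $C\|\psi\|\|\nabla\psi\|$. Pointwise,
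$$c|\psi_1|^2\le\langle n\psi_1,\nu\psi_1\rangle\le|\psi_1||\mathsf D\psi|-\langle n\psi_1,\psi_2\rangle,\qquad|\psi_2|\le|\psi_1|+|\mathsf D\psi|.$$
Integration and Young's inequality give the estimate in (i).

Let $J$ be right multiplication by a fixed imaginary unit. It is a skew isometry commuting with $\mathsf D$, so
$$\|(\mathsf D\pm J)\psi\|^2=\|\mathsf D\psi\|^2+\|\psi\|^2\ge c\|\psi\|_{H^1}^2.$$
For $h=0$ these two operators are smooth, elliptic, injective and formally adjoint to each other. Hence they are onto. The operators for $th$, $0\le t\le1$, form a norm-continuous family $H^1(\Sigma)\to L^2(\Sigma)$. By the method of continuity, $\mathsf D\pm J$ are isomorphisms with uniformly bounded inverses. Since $J:H^1\to L^2$ is compact, (i) follows.

For (ii), solve $(\mathsf D+J)\psi=JN$. Then $(N-\psi,(\mathsf D-J)\phi)=(N,\mathsf D\phi)$ for all $\phi$. Now choose $\phi$ with $(\mathsf D-J)\phi=N-\psi$.

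On a sphere of radius $R$, (9) with $e=\nu$ gives $\|\mathsf D\psi\|^2=\|\nabla\psi\|^2+R^{-1}(\psi,\mathsf D\psi)$. This proves (iii). ∎

## 3. Proof of Theorem 1

Define
$$\eta(q,p)=\sup\Big\{\int_\Gamma(q\operatorname{Div}\phi+p\,\nu\cdot\phi):\ \|\phi\|_{H^1(\Gamma;\mathbb R^3)}\le1\Big\}.$$
In this section a bar denotes the mean over $\Gamma$.

**Proposition 5.** For $h\in\mathcal L$, $q\in L^2(\Gamma)$ and $p\in\mathbb R$,
$$c\,\eta(q,p)\le\|q-\bar q\|+|p+\gamma\bar q|+\delta^{1/2}|\bar q|\le C\eta(q,p).$$

For $q=1$ this is a two-sided quantitative Alexandrov theorem with the mean curvature measured in $H^{-1}$. Compare [8, 9], which use the $L^2$ norm but need no Lipschitz bound.

*Proof.* Testing with $\phi=X$ gives $|2A\bar q+3Vp|\le C\eta$, that is,
$$|p+\gamma\bar q|\le C\eta(q,p).\tag{10}$$
Suppose the right-hand inequality of the proposition fails. Then there are $h_j,q_j,p_j$ with $\|q_j\|+|p_j|=1$ and
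$$\|q_j-\bar q_j\|+\delta_j^{1/2}|\bar q_j|>j\eta_j,\qquad\eta_j=\eta(q_j,p_j).\tag{11}$$
Here the index $j$ refers to the surface given by $h_j$. The left side is bounded, so $\eta_j\to0$. Along a subsequence, $p_j\to p$, $h_j\to h\in\mathcal L$ uniformly, and $dX_j\to dX$ weakly-$*$ in $L^\infty(\Sigma)$.

*Step 1: the limit is a round sphere.* Put $N_j=q_j\nu_j+\frac{p_j}2X_j$. By (8), Lemma 4(ii) and Rellich's theorem, a subsequence converges strongly in $L^2(\Sigma)$ to some $N\in H^1$. Hence $q_j\nu_j\to Q:=N-\frac p2X\in H^1$ strongly in $L^2$. By (10) and the normalization, $Q\ne0$.

Strong convergence allows us to pass to the limit in
$$q_j\nu_j\cdot dX_j=0\qquad\text{and}\qquad\int_\Sigma\langle N_j,dX_j\wedge d\phi\rangle=o(1).$$
On the limit surface we obtain $Q=q\nu$ for some $q\in L^2$, and $\mathsf DN=0$. Thus $\mathsf DQ=-p\nu$.

The tangential part of $\operatorname{Im}\mathsf DQ$ is
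$$-(\nu\cdot\partial_{\tau_1}Q)\tau_1-(\nu\cdot\partial_{\tau_2}Q)\tau_2.$$
It vanishes, so $d|Q|^2=2q\,\nu\cdot dQ=0$. Therefore $|q|$ is a nonzero constant. The $H^1$ function $Q\cdot n=q\,\nu\cdot n$ omits an interval around $0$, so it has one sign on the connected surface $\Sigma$. Hence $q$ is a nonzero constant.

By (8), the limit is a Lipschitz surface of constant mean curvature in the weak sense. Locally it is a Lipschitz graph solving a uniformly elliptic equation, so it is smooth by De Giorgi–Nash and Schauder theory [10]. By Alexandrov's theorem, a closed connected embedded surface of constant mean curvature is a round sphere. Call its centre $x_0$ and its radius $R$. Then $p=-2q/R\ne0$ by (10), and $N=\frac p2x_0$.

*Step 2: a linear estimate along the sequence.* In Steps 2 and 3 constants may depend on the sequence, but not on $j$. We claim that for large $j$,
$$\|\phi\|_{H^1}\le C\|\mathsf D_j\phi\|\qquad\text{whenever }\int_\Sigma\phi=0.$$
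Otherwise, along a subsequence, there are $\phi_j$ with mean zero on $\Sigma$, $\|\phi_j\|_{H^1}=1$ and $\|\mathsf D_j\phi_j\|\to0$. We may assume that they converge weakly in $H^1$ and strongly in $L^2$. The limit has mean zero, and it is nonzero by Lemma 4(i). By symmetry of $\mathsf D_j$ and the limit passage of Step 1, it lies in $\ker\mathsf D$. This contradicts Lemma 4(iii).

Thus $\ker\mathsf D_j$ consists of the constants. Since $\mathsf D_j$ is symmetric and has index zero, its range is their orthogonal complement. Solving $\mathsf D_j\phi=N_j-\bar N_j$ and using (8), we get
$$\|N_j-\bar N_j\|\le C\eta_j.$$

*Step 3: the contradiction.* Put $x_j=2\bar N_j/p_j$, so that $x_j\to x_0$. Write $\xi=X_j-x_j$, $r=|\xi|$, $\hat\xi=\xi/r$ and $\rho=-2q_j/p_j$. Step 2 says that
$$\|\rho\nu_j-\xi\|\le C\eta_j.$$
Since $r\to R$ uniformly, the tangential part gives $\|P_j\hat\xi\|\le C\eta_j$. The surface gradient of $r$ is $P_j\hat\xi$, so $\|r-\bar r\|\le C\eta_j$.

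The field $\hat\xi$ converges uniformly to the normal of the limit sphere. Hence $(\nu_j+\hat\xi)\cdot n\ge c$ for large $j$. The identity $|\nu_j-\hat\xi|\,|\nu_j+\hat\xi|=2|P_j\hat\xi|$ now gives $\|\nu_j-\hat\xi\|\le C\eta_j$. It follows that $\|\xi-\bar r\nu_j\|\le C\eta_j$. Therefore $\|\rho-\bar r\|\le C\eta_j$, and so $\|q_j-\bar q_j\|\le C\eta_j$.

Let $E$ be the region enclosed by the $j$-th surface. As in [11], the divergence theorem gives
$$\tfrac12\|\nu_j-\hat\xi\|^2=A_j-\int_E\frac{2\,dx}{|x-x_j|}\ge\delta_j.$$
The inequality holds because, for fixed volume, the integral is largest for a ball centred at $x_j$, where it equals the area of the boundary. So $\delta_j^{1/2}\le C\eta_j$. Together these bounds contradict (11).

*Step 4: the left-hand inequality.* The theorem of Fusco and Julin [11] states that for every set of finite perimeter and finite positive volume there is a point $x_*$ with
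$$\|\nu-\hat\xi\|^2\le C\delta,\qquad\xi=X-x_*,\quad\hat\xi=\xi/|\xi|.$$
With $r=|\xi|$, Poincaré's inequality gives $\|r-\bar r\|\le C\delta^{1/2}$. Also $\bar r\ge c$, because the part of $\Gamma$ in a ball of radius $t$ has area at most $Ct^2$. Hence $\|\nu-\xi/\bar r\|\le C\delta^{1/2}$.

Constants are orthogonal to the range of $\mathsf D$, so (8) gives $\eta(1,-2/\bar r)\le C\delta^{1/2}$. By (10), $|\gamma-2/\bar r|\le C\delta^{1/2}$. Therefore
$$\eta(1,-\gamma)\le C\delta^{1/2}.\tag{12}$$
The decomposition $(q,p)=\bar q(1,-\gamma)+(q-\bar q,\,p+\gamma\bar q)$ finishes the proof. ∎

*Proof of Theorem 1.* We have $b(\cdot,z_0)=0$, and $|b(u,z_i)|\le C\delta_i^{1/2}\|u\|_W$ by (12). This gives the upper bound.

For the lower bound, call the supremum $\beta$. On a bounded John domain, every $L^2$ function of mean zero is the divergence of an $H^1_0$ field, with a bound depending only on the John constants [12]. The components of $\Omega\setminus\Gamma$ are uniformly John, being uniformly bi-Lipschitz images of fixed smooth domains. Let $\pi_0=t+\sum_ip_i1_{\Omega^i}$ be the piecewise mean of $\pi$. Testing with such fields gives $\|\pi-\pi_0\|\le C\beta$.

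Through the Hanzawa map, every $\phi\in H^1(\Gamma^i;\mathbb R^3)$ extends to some $u\in W$ that vanishes on the other components and has $\|u\|_W\le C\|\phi\|_{H^1}$. For this extension,
$$b(u,z)=\int_{\Gamma^i}(q\operatorname{Div}\phi+p_i\,\nu\cdot\phi)+\int_\Omega(\pi-\pi_0)\operatorname{div}u.$$
So $\eta(q,p_i)\le C\beta$ on each $\Gamma^i$. Finally,
$$z-tz_0-\sum_i\bar q_iz_i=\Big(\pi-\pi_0+\sum_i(p_i+\gamma_i\bar q_i)1_{\Omega^i},\ \ q-\sum_i\bar q_i1_{\Gamma^i}\Big),$$
and Proposition 5 gives $\|z\|_*\le C\beta$. ∎

## 4. Proof of Theorem 2

**(a)** This is the usual saddle-point argument. Let $\mathcal N$ be the bracket on the right side of the estimate. For every $z'\in\mathcal Z$,
$$|(f,z')|\le\mathcal N\|z'\|_*\le C\mathcal N\|b(\cdot,z')\|_{W'}.$$
By the Hahn–Banach theorem there is $u_0\in W$ with $b(u_0,\cdot)=(f,\cdot)$ and $\|u_0\|_W\le C\mathcal N$.

Let $Y_0=\{\phi\in Y:b(\phi,\cdot)=0\}$. The Riesz theorem gives a unique $u\in u_0+Y_0$ with $a(u,\cdot)=F$ on $Y_0$, and $\|u\|_Y\le C\mathcal N$.

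By Theorem 1 and $\|\cdot\|_Y\le C\|\cdot\|_W$,
$$\|b(\cdot,z)\|_{Y'}\ge c\|z\|_*\ge c\,\delta^{1/2}\operatorname{dist}(z,\mathcal Z_0).$$
So $z\mapsto b(\cdot,z)$ is injective on $\mathcal Z_0^\perp$ and has closed range. That range is therefore the annihilator of $Y_0$, which contains $a(u,\cdot)-F$. This gives $z$ and its bounds.

**(b)** With $K$ the Gauss curvature, the Ricci identity gives
$$\|\nabla^gv\|^2=2\|\operatorname{sym}\nabla^gv\|^2-\|\operatorname{div}_gv\|^2+\int_\Gamma K|v|^2.$$
This extends from smooth $h$ to $h\in W^{2,4}$ by approximation. Since $\operatorname{sym}\nabla^gv=\mathcal Du+wk$ and $\|u\|_{L^4(\Gamma)}\le C\|\nabla u\|\le C\|u\|_Y$, we obtain
$$\|\nabla^gv\|+\|G\|\le C(1+\|k\|_{L^4})\|u\|_Y.\tag{13}$$

Hence $\{u\in H^1_0:v\in H^1(\Gamma)\}$ is complete for the norm of $Y$. It contains $W$ densely. Indeed, $\nu\in W^{1,4}$ is a multiplier on $H^1(\Gamma)$ and on $H^{1/2}(\Gamma)$. So we may approximate $w$ in $H^{1/2}$ by $w_j\in H^1$, and add to $u$ small extensions of $(w_j-w)\nu$. Thus this space is $Y$, and (a) and (13) give the first bound on $c_0$.

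Now let $h\in H^3$, and test (12) on $\Gamma^i$ with $\phi=(H-\bar H)\nu$. The Gagliardo–Nirenberg inequality gives $\|\nabla^2h\|_{L^4}^2\le C\|h\|_{H^3}$ on $\mathcal L$. So $\|\phi\|_{H^1}\le C(1+\|h\|_{H^3})$, and
$$\mathrm{var}_i=A_i\|H-\bar H\|_{L^2(\Gamma^i)}^2\le C\delta_i^{1/2}(1+\|h\|_{H^3}).$$
Together with $\delta^{-1/2}\|k\|_{L^4}\le\delta^{-1}+\|k\|_{L^4}^2$, this gives the second bound.

**(c)** Let $\Sigma$ be the unit sphere and $h=\varepsilon\varphi$, with $\varphi$ an $L^2$-normalized spherical harmonic of degree two. Expanding area and volume gives $\delta=2\varepsilon^2+O(\varepsilon^3)$. Also $H+\gamma_1=O(\varepsilon)$. Solve (6) with $F=0$ and $f=(0,1)$. Then
$$A_1=b(u,z_1)=-\int_\Gamma(H+\gamma_1)w\le C\varepsilon\|\nabla u\|,\qquad\|u\|_Y^2=b(u,z)=\int_\Gamma q.$$
Hence $\|\nabla u\|\ge c\delta^{-1/2}$ and $\|q\|\ge c\delta^{-1}$. ∎

## 5. Proof of Theorem 3(a) and (b)

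We dilate by a factor $\lambda$ that makes the membrane almost flat at unit scale. This costs $\lambda^s$ in the lower-order term and turns the surface viscosity into $\lambda$. We then estimate bulk and surface separately. When $\omega=0$, coupling the two estimates costs a second factor $\lambda^s$.

### 5.1. The flat bulk problem

Write $y=(y',y_3)$ and $U=(U',U_3)$. In the next lemma, unlabelled norms are taken on the two half-spaces.

**Lemma 6.** Let $U\in H^1(\mathbb R^3)\cap H^{s+1}(\mathbb R^3_\pm)$, $\Pi\in H^s(\mathbb R^3_\pm)$ and $S=2DU-\Pi I$. Then $\|\nabla U\|_s+\|\Pi\|_s\le C\mathcal R$, where
$$\mathcal R=\|\operatorname{div}S\|_{s-1}+\|\operatorname{div}U\|_s+\|[\![S_{33}]\!]\|_{H^{s-1/2}(\mathbb R^2)}+\|U'\|_{H^{s+1/2}(\mathbb R^2)}+\|U\|_s+\|\Pi\|_{s-1}.$$
The same holds on one half-space with the two boundary terms replaced by $\|U\|_{H^{s+1/2}(\mathbb R^2)}$.

*Proof.* Let a hat denote application of $(1-\Delta_{y'})^{s/2}$. Let $\phi\in H^1(\mathbb R^3)$ satisfy $\phi'=0$ on the plane. Integrate by parts and move one tangential derivative onto $\phi$. This gives
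$$\Big|\int\hat S:\nabla\phi\Big|\le C\mathcal R\|\phi\|_{H^1}.$$
Nečas' inequality $\|\hat\Pi\|\le C(\|\nabla\hat\Pi\|_{H^{-1}}+\|\hat\Pi\|_{H^{-1}})$ on each half-space then yields $\|\hat\Pi\|\le C(\mathcal R+\|\nabla\hat U\|)$.

Choose $U^0$ with trace $(\hat U',0)$ and $\|U^0\|_{H^1}\le C\mathcal R$, and take $\phi=\hat U-U^0$. We obtain
$$2\|D\hat U\|^2=\int\hat S:\nabla\hat U+\int\hat\Pi\operatorname{div}\hat U\le C\mathcal R(\mathcal R+\|\nabla\hat U\|).$$
By Korn's inequality, $\Xi=(\nabla U,\Pi)$ satisfies $\|\hat\Xi\|\le C\mathcal R$.

Next, $\partial_3\Xi$ is a linear combination of $\nabla'\Xi$, $\nabla\operatorname{div}U$ and $\operatorname{div}S$. The divergence gives $\partial_3^2U_3$, and the components of $\operatorname{div}S$ then give $\partial_3^2U'$ and $\partial_3\Pi$. Hence $\|\Xi\|_s\le C(\mathcal R+\|\nabla'\Xi\|_{s-1})$. Higher-order reflection in $y_3$, Plancherel's theorem and Young's inequality give
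$$\|\nabla'\Xi\|_{s-1}\le\varepsilon\|\Xi\|_s+C_\varepsilon\|\hat\Xi\|.$$
This proves the first statement. For the second, let $U^0$ have the full trace of $\hat U$, and use test functions vanishing on the plane. ∎

### 5.2. Dilation and charts

Put $\lambda=\Lambda M^{1/(\sigma-2)}$, where $\Lambda$ is a large constant chosen below. Let $\xi$ be a chart of $\Sigma$ from a fixed finite atlas, translated so that a given point corresponds to $0$. After a cutoff, $\Theta=\nabla(X_h\circ\xi)$ satisfies $\|\Theta\|_\infty\le C$ and $\|\Theta\|_{H^{\sigma-1}}\le CM$. By Bernstein's inequality, its Littlewood–Paley pieces are bounded by $C\min(1,2^{-j(\sigma-2)}M)$. Since $\sigma-2>\frac12$,
$$[\Theta]_{C^{1/2}}\le CM^{1/(2\sigma-4)}.$$

Parametrize $\lambda\Gamma$ locally by $X(y')=\lambda X_h(\xi(By'/\lambda))$, where the matrix $B$ makes $\nabla X(0)$ an isometry. After a rigid motion, $X(0)=0$ and $\partial_\alpha X(0)=e_\alpha$. On any fixed disc the oscillation of $\nabla X$ is at most $C\Lambda^{-1/2}$, and $|\nabla X|_{\sigma-1}\le CM\lambda^{2-\sigma}\le C\Lambda^{-1/2}$. Therefore
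$$\|\nabla X-\nabla X(0)\|_{H^{\sigma-1}}\le\epsilon:=C\Lambda^{-1/2}.\tag{14}$$
Let $Q_r=(-r,r)^3$. Since $X_h$ is uniformly bi-Lipschitz, for large $\Lambda$ the map $\Psi(y)=X(y')+y_3e_3$ is a chart on $Q_3$ in which $\lambda\Gamma$ is exactly $\{y_3=0\}$.

We use two cases of the Sobolev product theorem in two dimensions:
$$\|\varphi\psi\|_{H^t}\le C\|\varphi\|_{H^{\sigma-1}}\|\psi\|_{H^t}\qquad(0\le t\le\sigma-1),\tag{15}$$
$$\|\varphi\psi\|_{H^t}\le C\|\varphi\|_{H^{\sigma-2}}\|\psi\|_{H^{t+\omega}}\qquad(0\le t\le\sigma-2).\tag{16}$$
The second holds because $\sigma-2+\omega>1$. The first also holds for $\psi$ on a half-space and $\varphi=\varphi(y')$, since $H^t=L^2_{y_3}H^t_{y'}\cap H^t_{y_3}L^2_{y'}$. In particular, $\nabla\Psi-I$ and $(\nabla\Psi)^{-1}-I$ are multipliers of norm at most $C\epsilon$ on $H^t$, for $0\le t\le\sigma-1$. So are the deviations of $g$, $g^{-1}$ and $\nu$ from their flat values.

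Cover $\lambda\Omega$ by sets $\Psi(Q_1)$, interior cubes of fixed size, and almost flat smooth charts at the outer boundary. Arrange that the doubled sets have bounded overlap. By the chain rule and (14)–(16), for $t\le\sigma-1$ each global norm $\|\cdot\|_t$ is uniformly equivalent to the $\ell^2$ sum of the chart norms. Consequently the usual interpolation inequalities hold uniformly. So does the one-sided trace inequality
$$\big\|\psi|_{\lambda\Gamma}\big\|_t\le C\|\psi\|_s^{\theta}\|\psi\|^{1-\theta},\qquad\theta=\frac{t+1/2}{s},\quad0\le t\le s-\tfrac12.\tag{17}$$

Let $(u,\pi,q)\in\mathbb E^s$ solve (1). Replace $u$ by $\lambda u(\cdot/\lambda)$ and $f_1$ by $\lambda^{-1}f_1(\cdot/\lambda)$, and compose $\pi,q,f_2,f_3,f_4$ with $y\mapsto y/\lambda$. We keep the old symbols for the dilated objects. Only the force balance changes. It becomes
$$\lambda\operatorname{div}_gT+P[\![S]\!]\nu=Pf_3,\qquad\lambda\langle T,k\rangle+[\![S]\!]\nu\cdot\nu=f_3\cdot\nu.\tag{18}$$
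Put $\mathcal B_t=\|\nabla u\|_t+\|\pi\|_t$ and $\mathcal S_t=\|G\|_t+\|q\|_t$.

### 5.3. Bulk and surface estimates

**Lemma 7.** For a sufficiently large constant $\Lambda$,
$$\mathcal B_s\le C\big(|f_1|_{s-1}+|f_2|_s+\big|[\![S]\!]\nu\cdot\nu\big|_{s-1/2}+\mathcal S_{s-1/2}+\mathcal B_0\big),\tag{19}$$
$$\mathcal S_s\le C\big(|\operatorname{div}_gT|_{s-1}+|f_4|_s+\big\|\nabla u|_\Gamma\big\|_{s-1+\omega}+\mathcal S_0\big).\tag{20}$$
In (19), the jump term may be replaced by $|\nabla^gw+kv|_{s-1/2}$.

*Proof.* In a membrane chart put $U=u\circ\Psi$ and $\Pi=\pi\circ\Psi$. Let $\bar U$ be the mean of $U$ on $Q_2$, and let $\chi\in C_c^\infty(Q_2)$ equal $1$ on $Q_1$. Apply Lemma 6 to $(\chi(U-\bar U),\chi\Pi)$.

By the Poincaré and trace inequalities, the lower-order terms and all terms with a derivative on $\chi$ are bounded by $C\|(\nabla U,\Pi)\|_{H^{s-1}(Q_2^\pm)}$. The remaining terms contain the flat versions of $\operatorname{div}S$, $\operatorname{div}u$, $[\![S]\!]\nu\cdot\nu$ and $G$, the last being $\nabla'U'$. By (14), (15) and the trace theorem, these differ from the curved versions by at most $C\epsilon\|(\nabla U,\Pi)\|_{H^s(Q_2^\pm)}$ in the relevant norms.

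At the outer boundary use the half-space version of Lemma 6, with $\bar U=0$. In the interior use the Fourier transform. Summing squares gives
$$\mathcal B_s\le C\big(\|f_1\|_{s-1}+\|f_2\|_s+\|[\![S]\!]\nu\cdot\nu\|_{s-1/2}+\mathcal S_{s-1/2}+\mathcal B_{s-1}+\epsilon\mathcal B_s\big).$$
For large $\Lambda$ the last term is absorbed. The $L^2$ parts of the data norms satisfy
$$\|f_1\|\le C\mathcal B_1,\qquad\|f_2\|\le C\mathcal B_0,\qquad\|[\![S]\!]\|\le C\mathcal B_{3/4},$$
and the first of these is needed only when $s>1$. Interpolation now gives (19).

For the variant, use the half-space version of Lemma 6 on both sides of $\Gamma$. The derivative of $u$ along $\Gamma$ has tangential part $G$ and normal part $\nabla^gw+kv$, and its $L^2$ norm is at most $C\mathcal B_{3/4}$.

For (20), consider the planar first-order operator
$$(G,q)\mapsto\big(\operatorname{div}(G+G^{\mathsf T}-qI),\ \nabla\operatorname{tr}G,\ (\partial_1G_{\alpha2}-\partial_2G_{\alpha1})_{\alpha=1,2}\big).$$
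Its symbol at $\xi\ne0$ is injective. Indeed, vanishing of the last component means $G=d\otimes\xi$ for some vector $d$. The other components give $d\cdot\xi=0$ and $|\xi|^2d=q\xi$, so $d=0$ and $q=0$. By Plancherel's theorem, the $H^s$ norm of $(G,q)$ is bounded by the $H^{s-1}$ norms of $(G,q)$ and of its image.

Apply this, with a cutoff, to the chart components of $(G,q)$. By (14)–(16), the first two components of the image differ from $\operatorname{div}_gT$ and $\nabla f_4$ by at most $C\epsilon\|(G,q)\|_{H^s}$ in $H^{s-1}$. The third is
$$\partial_1G_{\alpha2}-\partial_2G_{\alpha1}=\partial_1\partial_\alpha X\cdot\partial_2U-\partial_2\partial_\alpha X\cdot\partial_1U.$$
By (16), its $H^{s-1}$ norm is at most $C\|\nabla'U\|_{H^{s-1+\omega}}$ on the plane. Sum over the charts, absorb and interpolate as before, using $\|\operatorname{div}_gT\|\le C\mathcal S_1$ and $\|f_4\|\le C\mathcal S_0$. ∎

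### 5.4. Proof of (a)

Put $\vartheta=(\frac12-\omega)/s$, $E_t=\mathcal B_t+\lambda^{1/2}\mathcal S_t$, and
$$\widetilde{\mathcal F}=|f_1|_{s-1}+|f_2|_s+\lambda^{-1/2}|Pf_3|_{s-1}+|f_3\cdot\nu|_{s-1/2}+\lambda^{1/2}|f_4|_s.$$
Since $s-\frac12\le\sigma-2$, (16) gives $\|\langle T,k\rangle\|_{s-1/2}\le C\mathcal S_{s-1/2+\omega}$. Add (19) to $\lambda^{1/2}$ times (20), insert (18), and bound the traces of $\nabla u$ and $S$ by (17). The result is
$$E_s\le C\big(\widetilde{\mathcal F}+\lambda^{1/2}\mathcal B_s^{1-\vartheta}\mathcal B_0^\vartheta+\lambda\,\mathcal S_{s-1/2+\omega}\big).\tag{21}$$
Because $\mathcal S_{s-1/2+\omega}\le C\mathcal S_s^{1-\vartheta}\mathcal S_0^\vartheta$, the last two terms are at most $C\lambda^{1/2}E_s^{1-\vartheta}E_0^\vartheta$. Young's inequality gives
$$E_s\le C\widetilde{\mathcal F}+C\lambda^{1/(2\vartheta)}E_0.$$

Now undo the dilation. Each weighted top-order seminorm in $E_s$, and each term of $\widetilde{\mathcal F}$, equals $\lambda^{3/2-s}$ times its original unweighted counterpart. For $E_0$ the factor is $\lambda^{3/2}$. The coefficient of the lower-order term is therefore $C\lambda^{s+1/(2\vartheta)}=CM^\varrho$. This proves (7).

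Since $H^\sigma\subset W^{2,4}$, a solution in $\mathbb E^s$ has $\nabla^gv=G+wk\in L^2$. So it is a weak solution, and uniqueness follows from Theorem 2.

For existence we use the result of [1, §3.1] that, on a smooth membrane, all data in $\mathbb F^s$ admit a solution in $\mathbb E^s$. Choose smooth $h_j\to h$ in $H^\sigma$, enlarging $\kappa_0$ and $L$ slightly. On spherical components $h$ is already smooth, by transversality, and we keep $h_j=h$. On the other components the deficits converge to positive limits.

Transport $f_1,f_2,Pf_3,f_3\cdot\nu,f_4$ by the Hanzawa maps. By the chain rule and (15), these maps preserve the Sobolev spaces involved, uniformly in $j$. Project the tangential datum onto the new tangent planes. Subtract from $(f_2,f_4)$ its projection onto the new space $\mathcal Z_0$. This correction is piecewise constant and tends to zero.

The normalized solutions for $h_j$ are bounded in $\mathbb E^s$ by Theorem 2(a), (13) and (7). After pullback, a subsequence converges weakly. By (15) and (16), the coefficients of the pulled-back equations converge as multipliers. So the limit lies in $\mathbb E^s$ and solves (1). ∎

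### 5.5. Proof of (b)

Let $\sigma=s+2$, and take $\omega=0$ if $s>1$ and $\omega>0$ small if $s=1$. Then $\varrho=2$ in the first case, and $\varrho\le2+\varepsilon$ in the second. It remains to replace $G$ by $\nabla^gv$ without increasing the exponent.

We return to the dilated variables. By scaling and bounded overlap,
$$\sum_{\text{charts}}\|k\|_{H^s}^2\le C\sum_{\text{charts}}\|\nabla^2X\|_{H^s}^2\le C\big(1+\|h\|_{H^2}^2+\lambda^{-2s}M^2\big)\le C'.$$
Let $\frac12\le t\le s$. The trace theorem and the scale-invariant inequality $\|u\|_{L^6}\le C\|\nabla u\|$ bound the $H^{t+\omega}$ norm of $u|_\Gamma$ in each chart by $C\mathcal B_{t-1/2+\omega}$. So (15) and (16) give
$$\|wk\|_t+\|kv\|_t\le C'\mathcal B_{t-1/2+\omega}.\tag{22}$$
In particular,
$$\|wk\|_s\le C'\mathcal B_s^{1-\vartheta}\mathcal B_0^\vartheta,\qquad\|wk\|_{s-1/2+\omega}\le C'\mathcal B_s^{1-2\vartheta}\mathcal B_0^{2\vartheta}.$$

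Define $E_t'$ like $E_t$, with $\nabla^gv=G+wk$ in place of $G$. Then (21) gives
$$E_s'\le C\widetilde{\mathcal F}+C'\lambda^{1/2}(E_s')^{1-\vartheta}(E_0')^\vartheta+C'\lambda(E_s')^{1-2\vartheta}(E_0')^{2\vartheta}.$$
Here $0<2\vartheta<1$. Young's inequality produces the same power of $\lambda$ from both terms:
$$E_s'\le C\widetilde{\mathcal F}+C'\lambda^{1/(2\vartheta)}E_0'.$$
Undoing the dilation gives (3) with $c_1\le C$ and $c_2\le C'M^\varrho$.

For the second system use the variant of (19). By (22),
$$|\nabla^gw+kv|_{s-1/2}\le|w|_{s+1/2}+C'\mathcal B_{s-1+\omega}.$$
The last term is dominated by those already present, and $|w|_{s+1/2}$ scales with the same factor $\lambda^{3/2-s}$. The rest of the argument is unchanged. ∎

## 6. Proof of Theorem 3(c)

Near one of its points, write $\Sigma$ as a graph over the tangent plane. With a cutoff at scale $\ell$, modify it in $|x'|<\ell/2$ so that in $|x'|<\ell/4$ it is the cylinder $x_3=\ell-(\ell^2-x_1^2)^{1/2}$. By the implicit function theorem, for small $\ell$ the new surface has a height function $h_\ell$ supported in a ball of radius $C\ell$, with $|\nabla^jh_\ell|\le C_j\ell^{1-j}$. Hence
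$$\|h_\ell\|_{W^{1,\infty}}+\|h_\ell\|_{H^2}\le C,\qquad\|h_\ell\|_{H^{s+2}}\le C\ell^{-s}.$$

On the cylinder use isometric coordinates $y'=(y_1,y_2)$, so that $k=k_0\,dy_1^2$ with $|k_0|=1/\ell$. Let $y_3$ be the signed distance to the cylinder. Fix $0\ne\chi\in C_c^\infty(B_{1/8})$ and $\zeta\in C_c^\infty(-1,1)$ with $\zeta(0)=1$. For $0<\varepsilon<1$ and $\ell\ll\varepsilon$, put $N=\varepsilon\ell^{-2}$ and
$$w=\chi(y'/\ell)\cos Ny_1,\qquad v=\frac{k_0}{N}\chi(y'/\ell)\sin(Ny_1)\,\partial_1,$$
$$u=\zeta(Ny_3)(v+w\nu),\qquad\pi=q=0.$$
Define the data by (1). They are automatically compatible, and $[\![S]\!]=0$ because $u$ is smooth.

This motion bends the cylinder almost without stretching it. The leading terms in $G=\nabla^gv-wk$ cancel:
$$G=\frac{k_0}N\sin(Ny_1)\,dy_1\otimes d\big[\chi(y'/\ell)\big],\qquad|G|\le C/\varepsilon.$$
Each derivative of these fields costs at most a factor $CN$. The surface fields are supported on an area of at most $C\ell^2$, and $u$ on a volume of at most $C\ell^2/N$. By interpolation, for all $t\ge0$,
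$$|\nabla u|_t+|w|_{t+1/2}\le C\varepsilon^{1/2}N^t,\qquad|G|_t\le C\varepsilon^{-1}\ell N^t.$$
In the same way, $Pf_3=2\operatorname{div}_g\mathcal Du$, $f_4=\operatorname{tr}_gG$ and $f_3\cdot\nu=2\langle\mathcal Du,k\rangle$ satisfy
$$|Pf_3|_{s-1}+|f_4|_s\le C\varepsilon^{-1}\ell N^s,\qquad|f_3\cdot\nu|_{s-1/2}\le C\varepsilon^{-1}N^{s-1/2}=C\varepsilon^{-3/2}\ell N^s.$$
For either system, therefore,
$$\mathcal F_s\le C(\varepsilon^{1/2}+\varepsilon^{-3/2}\ell)N^s,\qquad\|\nabla u\|+\|\nabla^gv\|\le C.$$

On the other hand, the $j$-th derivative of $\nabla^gv$ equals
$$k_0N^j\chi(y'/\ell)\cos\big(Ny_1+\tfrac{j\pi}2\big)\,dy_1^{\otimes(j+2)},$$
up to terms that are smaller by a factor $(N\ell)^{-1}=\ell/\varepsilon$ and obey the same derivative bounds. Hence $|v|_{s+1}\ge cN^s$. For fractional $s$, this follows by restricting the double integral to pairs of points at distance at most $1/N$.

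Inequality (3) now implies
$$cN^s\le Cc_1(\varepsilon^{1/2}+\varepsilon^{-3/2}\ell)N^s+Cc_2.$$
Given a bound for $c_1$, fix $\varepsilon$ so small that $Cc_1\varepsilon^{1/2}\le c/2$, and let $\ell\to0$. Since $N^s=\varepsilon^s\ell^{-2s}$, we obtain $\liminf\ell^{2s}c_2>0$. ∎

**What is not proved here.** The lower constant in Theorem 1 comes from compactness in $\mathcal L$, so its dependence on $L$ is not computed. For $s=1$, a factor $M^\varepsilon$ separates the upper and lower bounds of Theorem 3. The energy-level constant of the second system is not treated.
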